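# Geometric Tomography With Optimal Topological Guarantees

Claude

*Autonomous unpublished manuscript*

## Abstract

A compact domain of $\mathbb R^d$ with $C^2$ boundary is to be recovered from its sections by arbitrarily oriented hyperplanes. We prove that two domains with the same sections are ambient isotopic as soon as the hyperplanes cut all their medial balls. This holds whenever the height of each cell of the arrangement is less than the reach in that cell, and this threshold is optimal. No transversality bound is needed, and the dimension is arbitrary. Amini, Boissonnat and Memari stated a guarantee in $\mathbb R^3$ for the nearest-point reconstruction, under half this threshold multiplied by a transversality factor. We give a counterexample to their statement, and another explicit rule for which it holds in every dimension without that factor.

## 1. Introduction

A tomographic device returns the intersections of an unknown object $\mathcal O$ with a family of cutting planes. The planes divide space into convex cells, inside which nothing is measured. This paper determines how large the cells may be if the topology of $\mathcal O$ is to be recovered.

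**Motivations.** In freehand ultrasound, the operator controls the spacing of the planes far better than the angles at which they meet an unseen surface. With closely spaced parallel planes, nearly tangent cuts are unavoidable. One therefore wants a guarantee that depends on the spacing alone.

**Previous work on reconstruction from cross-sections.** The method of Liu et al. [L+08] keeps a point if one of its nearest points on the cutting planes lies in a section. Amini, Boissonnat and Memari [ABM13] studied this *nearest-point rule* under two conditions, imposed on every cell $C$:

$$\text{(C1)}\quad h_C<\operatorname{reach}_C(\mathcal O),\qquad\qquad \text{(C2)}\quad h_C<\tfrac12(1-\sin\alpha_C)\operatorname{reach}_C(\mathcal O).$$

Here $h_C$ is the inradius of $C$, $\operatorname{reach}_C$ is a local reach, and $\alpha_C$ measures how close the cuts are to tangency (see Section 2). From the Density Condition (C1) they obtain the correct connections between sections, and the correct topology for planar shapes and unions of convex bodies. Their main theorem asserts that in $\mathbb R^3$, under the Transversality Condition (C2), the output is isotopic to $\mathcal O$. They leave higher dimensions open. Later algorithms [ZHCJ15, HZCJ17] take the desired genus as an input.

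**Previous work on reconstruction from points.** For labelled grids with covering radius less than the reach, Stelldinger and Köthe [SK05] recover the topology in the plane, and the components and their nesting in any dimension. In $\mathbb R^3$ the topology can be recovered from particular lattices [SS06, SLS07].

Two other results apply to sections. Put $h=\sup_C h_C$ and suppose that $h$ is less than the reach. The sections are then $2h$-dense in $\mathcal O$, so [A+24] gives the homotopy type when $h\le\frac{\sqrt2-1}{2}\operatorname{reach}(\mathcal O)$. Also, two objects of reach greater than $h$ with the same sections have boundaries at Hausdorff distance at most $2h$. The ball-map theorem [CLRW10] makes them isotopic when both reaches exceed $2h$.

**Overview of the results.** We replace (C1) and (C2) by one weaker requirement, the *Cutting Condition*: every bounded medial ball meets a cutting plane.

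**Main theorem.** *Let $d\ge2$, and let $\mathcal O\subset\mathbb R^d$ be a compact domain with $C^2$ boundary, tangent to no cutting plane.*

* **Part I.** *Suppose that $\mathcal O$ satisfies the Cutting Condition, as it does under (C1). Then every such domain with the same sections that satisfies the Cutting Condition is ambient isotopic to $\mathcal O$. The isotopy fixes the cutting planes pointwise.*
* **Part II.** *Under the same condition, a domain isotopic to $\mathcal O$ can be computed from a bounding cube and a suitable finite set of labelled points of the planes.*
* **Part III.** *If $h_C<\frac12\operatorname{reach}_C(\mathcal O)$ for every cell, an explicit rule without parameters gives a set isotopic to $\mathcal O$ with exactly the given sections.*

The constant $1$ in (C1) cannot be increased for any method (Proposition 1). For parallel planes, an explicit rule attains it (Theorem 2).

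A change of rule is unavoidable, because the main theorem of [ABM13] is false as stated. The nearest-point rule can add a handle to an ellipsoid, however large the margin in (C2) (Theorem 1).

**Methodology.** Part I compares two objects through their median surface, as in [CLRW10]. What is new is that cutting the medial balls can replace any bound on the Hausdorff distance. The rule of Part III is modelled on the power crust [ACK01].

**Organization of the paper.** Section 2 describes the reconstruction and the sampling condition, and gives the two negative results. Section 3 treats parallel planes, and Section 4 proves the main theorem. Two isotopy lemmas are proved in the Appendix.

## 2. Reconstruction Description

**Reconstruction problem.** A *body* is a nonempty compact $d$-dimensional submanifold of $\mathbb R^d$ with $C^2$ boundary. The *cutting planes* form a locally finite family of hyperplanes, none tangent to the boundary of the body $\mathcal O$. Their union is denoted by $P$. We are given $S=\mathcal O\cap P$, and hence the *contour* $\partial\mathcal O\cap P$.

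A *cell* $C$ is the closure of a component of $\mathbb R^d\setminus P$. Its *height* is $h_C=\sup_{x\in C}d(x,P)$. Balls $B(c,\rho)$ are open. Two sets are *isotopic rel $P$* if a compactly supported isotopy of $\mathbb R^d$, fixing $P$ pointwise, carries one onto the other.

### 2.1 Medial balls

Let $f$ be the signed distance to $\partial\mathcal O$, negative inside. It is $1$-Lipschitz. Let $n(y)$ be the outer unit normal at $y\in\partial\mathcal O$.

The *medial balls* $B_i(y)\subset\mathcal O$ and $B_e(y)\subset\mathbb R^d\setminus\mathcal O$ are the largest balls tangent to $\partial\mathcal O$ at $y$ on each side. Their radii are $r_i(y)$ and $r_e(y)$. If $r_e(y)=\infty$, then $B_e(y)$ is a half-space. Set

$$\Phi(y,t)=y+t\,n(y),\qquad \mathcal D=\{(y,t): -r_i(y)<t<r_e(y)\}.$$

Every point of $\mathbb R^d$ is of the form $\Phi(y,t)$ with $-r_i(y)\le t\le r_e(y)$, and $f(\Phi(y,t))=t$ in this range. If $(y,t)\in\mathcal D$, then $y$ is the only point of $\partial\mathcal O$ nearest to $\Phi(y,t)$.

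A *defining function* of $\mathcal O$ is a $C^2$ function $q$ with $\mathcal O=\{q\le0\}$ and $\nabla q\ne0$ on $\{q=0\}$.

**Lemma 1 (Stability of medial balls).** *Let $q$ be a defining function of $\mathcal O$, and let $Q$ be a cube containing $\mathcal O$ in its interior. Let $q_k\to q$ in $C^2(Q)$, put $\mathcal O_k=Q\cap\{q_k\le0\}$, and let $y_k\in\partial\mathcal O_k$ tend to $y$. Then the medial radii of $\mathcal O_k$ satisfy $\liminf r_e(y_k)\ge r_e(y)$ and $\liminf r_i(y_k)\ge r_i(y)$.*

**Proof.** We treat $r_e$; the other case is symmetric. Suppose that $r_e(y_k)<t<r_e(y)$ along a subsequence, and let $n_k$ be the normal at $y_k$. Then $B(y_k+tn_k,t)$ contains a point $z_k\in\partial\mathcal O_k$, so

$$\frac{2\,n_k\cdot(z_k-y_k)}{|z_k-y_k|^2}>\frac1t .$$

The closure of $B(y+tn(y),t)$ meets $\partial\mathcal O$ only at $y$, so $z_k\to y$. By Taylor's formula for $q_k$, a subsequence of the left side converges to a normal curvature of $\partial\mathcal O$ at $y$, signed towards $n(y)$. These curvatures are at most $1/r_e(y)<1/t$, a contradiction. ∎

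Taking $q_k=q$ shows that $\mathcal D$ is open. By invariance of domain, $\Phi$ maps $\mathcal D$ homeomorphically onto an open set.

### 2.2 The sampling condition: Cutting Condition

The next two definitions make sense for any closed set $P$.

**Definition 1 (Cutting Condition).** A body satisfies the *Cutting Condition* if each of its bounded medial balls meets $P$.

**Definition 2 (Admissible reconstruction).** A body $\mathcal R$ is *admissible* if it satisfies the Cutting Condition, $\mathcal R\cap P=\mathcal O\cap P$, and $\partial\mathcal R\cap P=\partial\mathcal O\cap P$.

Admissibility involves only the candidate $\mathcal R$ and the data. If $\mathcal O$ satisfies the Cutting Condition, admissible bodies exist, since $\mathcal O$ is one.

### 2.3 How to ensure the Cutting Condition?

Following [ABM13], $\operatorname{reach}_C(\mathcal O)$ is the infimum of the radii of the medial balls whose center or point of tangency lies in $C$. The infimum over all medial balls is $\operatorname{reach}(\mathcal O)>0$. The angle $\alpha_C$ is the largest angle between a face of $C$ and the normal $n$ at a contour point of that face. We take $\alpha_C=0$ if there is no such point.

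**Lemma 2 (Sufficient condition).** *Condition (C1) implies the Cutting Condition.*

**Proof.** If a medial ball $B(c,\rho)$ has its center in $C$, then $d(c,P)\le h_C<\operatorname{reach}_C(\mathcal O)\le\rho$. ∎

**Proposition 1 (Optimality).** *For every $\lambda>1$ there are parallel cutting planes whose cells all have height $\lambda$, and two bodies of reach $1$ with the same sections and different numbers of components.*

**Proof.** Take the planes $x_d\in2\lambda\mathbb Z$. The first body is the closed unit ball. The second is its union with the closed unit ball centered at $(10,0,\dots,0,\lambda)$, which meets no plane. ∎

### 2.4 Failure of the nearest-point rule

Let $\mathcal R_{\rm np}$ be the set of points having a nearest point of $P$ in $S$. Voxel reconstructions are known to have topological defects at arbitrarily fine resolution [SLS07]. The same happens with planes.

**Theorem 1 (Counterexample).** *Let $\mathcal O=\{x^2+5y^2+z^2\le1\}\subset\mathbb R^3$. For every $\varepsilon>0$ there are cutting planes such that $h_C<\varepsilon(1-\sin\alpha_C)\operatorname{reach}_C(\mathcal O)$ for every cell, while $H_1(\mathcal R_{\rm np})\ne0$.*

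**Proof.** Let $\delta=1/(3N)$ with $N$ a large integer, and put $\zeta=z-1+\frac32\delta^2$. A point with $x,y,\zeta=O(\delta)$ lies in $\mathcal O$ exactly when

$$\zeta\le\tfrac32\delta^2-\tfrac12x^2-\tfrac52y^2+O(\delta^4).\tag{1}$$

*The planes.* Fix finitely many unit vectors $e_j$ such that the slabs $|e_j\cdot p|\le\frac13$ cover $[-2,2]^3$. Take the planes $e_j\cdot p=k\delta$ for integers $|k|\le N$. Take also the planes on which one coordinate equals $\pm(2+k\delta)$, for integers $k\ge0$. Delete those at distance less than $3\delta$ from $(0,0,1)$. Finally, add the two pairs of planes

$$\pm x+\delta^2\zeta=\delta,\qquad\qquad \pm y-\delta^2\zeta=\delta.\tag{2}$$

Before the deletion, every point was within $7\delta$ of seven planes of one parallel family. At most six planes of a family were deleted, so $h_C\le7\delta$ for all $C$.

Every plane that meets $\mathcal O$ meets the closed ball of radius $\frac13$ about the origin, which is interior to $\mathcal O$. By convexity and compactness, $\alpha_C\le\alpha_0$ for some $\alpha_0<\pi/2$ independent of $\delta$. The required inequality therefore holds for small $\delta$.

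*Two linked loops.* Let $\gamma$ and $\gamma'$ be the boundaries of the rectangles

$$\{y=0,\ |x|\le\tfrac\delta2,\ -\delta\le\zeta\le\tfrac{\delta^2}2\}\quad\text{and}\quad\{x=0,\ |y|\le\tfrac\delta2,\ -\tfrac{\delta^2}2\le\zeta\le\delta\}.$$

The loop $\gamma'$ crosses the first rectangle exactly once, so the linking number is $\pm1$.

For small $\delta$, the points of both loops are within $1.2\,\delta$ of $(0,0,1)$ and within $1.1\,\delta$ of one of the planes (2). Their nearest points in $P$ therefore lie on these four planes. Projection onto any of the four changes $\zeta$ by $O(\delta^3)$. The first pair is strictly nearer when $|x|-|y|+2\delta^2\zeta>0$, and the second when this quantity is negative.

On the bottom side of $\gamma$, all nearest points have $\zeta=-\delta+O(\delta^3)$ and lie in $\mathcal O$. On its other three sides the first pair is nearer, and the nearest points satisfy

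$$|x|=\delta+O(\delta^3),\qquad y=0,\qquad \zeta\le\tfrac12\delta^2+O(\delta^3).$$

There the right side of (1) is $\delta^2+O(\delta^4)$. Hence $\gamma\subset\mathcal R_{\rm np}$.

On the top side of $\gamma'$, all nearest points have $\zeta=\delta+O(\delta^3)$ and lie outside $\mathcal O$. On its other three sides the second pair is nearer, and the nearest points satisfy

$$x=0,\qquad |y|=\delta+O(\delta^3),\qquad \zeta\ge-\tfrac12\delta^2+O(\delta^3).$$

There the right side of (1) is $-\delta^2+O(\delta^4)$. Hence $\gamma'$ misses $\mathcal R_{\rm np}$, and $\gamma$ is not null-homologous in $\mathcal R_{\rm np}$. ∎

**Remark.** In [ABM13], the proof that (C2) implies the Intersection Condition uses that the point $\operatorname{lift}(\bar m_i(a))$ lies in the lift of a prescribed section $S_b$. The lemma invoked there shows only that each nearest point of it lies in some section.

## 3. Topological Guarantees for Parallel Planes

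Write points as $(x,z)\in\mathbb R^{d-1}\times\mathbb R$, and let the cutting planes be $z=z_j$, with $z_j$ increasing. Let $g_j(x)$ be the signed distance to the contour within the $j$-th plane, negative in the section. Put $g_j=1$ if the section is empty.

Let $G$ equal $g_j$ on the $j$-th plane and be affine in $z$ between consecutive planes. The set $\{G\le0\}$ is the classical shape-based interpolation [RU90].

**Theorem 2 (Optimal reconstruction from parallel sections).** *Under (C1), the set $\{G\le0\}$ is isotopic to $\mathcal O$ rel $P$.*

Write $v'$ for the horizontal part of a vector $v$, and $v_d$ for its last coordinate.

**Lemma 3.** *Assume (C1). Let two distinct points of $\partial\mathcal O$ lie in the same cell and on the same vertical line, with normals $n_+$ and $n_-$. Then some horizontal vector $e$ satisfies $e\cdot n_+>0$ and $e\cdot n_->0$.*

**Proof.** Let $C$ be the cell and $r=\operatorname{reach}_C(\mathcal O)$. The distance between the points is $kr$ with $0<k<2$. The inner tangent ball of radius $r$ at either point is disjoint from the outer one at the other. With $w=n_++n_-$, this gives

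$$|w|^2-2k|w_d|+k^2\ge4.\tag{3}$$

If $e$ does not exist, then $0$ lies on the segment $[n_+',n_-']$. Hence

$$|w'|^2=(|n_+'|-|n_-'|)^2\le\big||n_+'|^2-|n_-'|^2\big|=\big|n_{+,d}^2-n_{-,d}^2\big|\le2|w_d|.$$

Since $|w_d|\le2$, we get $|w|^2\le4|w_d|$. The left side of (3) is then at most $4$ at $k=0$ and at $k=2$. It is strictly convex in $k$, which contradicts (3). ∎

**Proof of Theorem 2.** Let $q$ be a defining function equal to $1$ outside a compact set. For $0\le s\le1$, obtain $F_s$ from $q$ by linear interpolation in $z$ over each interval $[z_j,\,z_j+s(z_{j+1}-z_j)]$. For $1\le s\le2$, put $F_s=(2-s)F_1+(s-1)G$.

This is a continuous family of Lipschitz functions joining $q$ to $G$. They are positive outside a fixed compact set, and their signs on $P$ do not depend on $s$. At an end level $a$ of an interpolation interval, $F_s(\cdot,a)$ has the sign of $q(\cdot,a)$. It is $C^1$ near its zeros, and its gradient at a zero is a positive multiple of $n'$.

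We treat the ranges $[0,1]$ and $[1,2]$ separately. Given a zero $(x,z)$ of $F_s$, we find a vector $e$ such that $e\cdot\nabla F_\sigma$ has a positive lower bound almost everywhere near $(x,z)$, for all $\sigma$ near $s$.

*Case 1: $z$ is interior to an interpolation interval $[a,b]$.* If $F_s(x,a)\ne F_s(x,b)$, a vertical vector works. Otherwise both values vanish, and Lemma 3 supplies $e$.

*Case 2: $z$ is interior to no such interval.* Then $y=(x,z)$ lies on $\partial\mathcal O$. As the point tends to $y$ and $\sigma\to s$, any interpolation level that does not tend to $z$ has weight tending to $0$. So the horizontal part of $\nabla F_\sigma$ tends to a positive multiple of $n'(y)$. If $n'(y)\neq0$, take $e=n'(y)$.

If $n(y)$ is vertical, then $z_j<z<z_{j+1}$ for some $j$, and $s<1$. By (C1), the lower medial ball at $y$ contains $(x,z_j)$. Hence the two numbers

$$\frac{q(x,z)-q(x,z_j)}{z-z_j}\qquad\text{and}\qquad\partial_zq(y)$$

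are nonzero and have the same sign. Near $y$, the derivative $\partial_zF_\sigma$ is close to one of them. Take $e=n(y)$.

Finitely many of these neighborhoods cover $\{F_s=0\}$. They also cover $\{F_sF_\sigma\le0\}$ for $\sigma$ near $s$. By Lemma B, the isotopy class of $\{F_s\le0\}$ rel $P$ is locally constant in $s$, hence constant. ∎

## 4. General Topological Guarantees

We first show that the median surface of two admissible bodies is a normal graph over both boundaries. This gives Part I, and Part II follows by polynomial approximation. For Part III we construct a flow that crosses both $\partial\mathcal O$ and the boundary of the reconstructed object.

### 4.1 Isotopy of the admissible reconstructions

**Theorem 3 (Main Theorem, Part I).** *Let $P\subset\mathbb R^d$ be any closed set, and let the body $\mathcal O$ satisfy the Cutting Condition. Then every admissible body $\mathcal R$ is isotopic to $\mathcal O$ rel $P$.*

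Let $\tilde f$ and $\tilde n$ be the signed distance and the outer normal of $\mathcal R$. By admissibility, $f$ and $\tilde f$ have the same sign (negative, zero or positive) at each point of $P$.

**Lemma 4.** *For each $y\in\partial\mathcal O$, the function*

$$g_y(t)=t+\tilde f(\Phi(y,t))$$

*is nondecreasing. It has exactly one zero $\tau(y)$, and $-r_i(y)<\tau(y)<r_e(y)$.*

**Proof.** The function is nondecreasing because $\tilde f$ is $1$-Lipschitz.

Let $c$ be the center of $B_i(y)$, and choose $p\in P\cap B_i(y)$. Then $p\in\mathcal R$, so $\tilde f(c)\le|c-p|<r_i(y)$. This says that $g_y(-r_i(y))<0$. In the same way, $g_y(r_e(y))>0$ if $r_e(y)$ is finite. If it is infinite, then $g_y(t)\to\infty$, since $\tilde f$ is bounded below. So zeros exist, and all lie in the stated interval.

Suppose that $g_y$ vanishes on an open interval. Pick $t\ne0$ in it, and let $\tilde y$ be a point of $\partial\mathcal R$ nearest to $x=\Phi(y,t)$. For $s$ near $t$ we have $|\Phi(y,s)-\tilde y|\ge|\tilde f(\Phi(y,s))|=|s|$, with equality at $s=t$. Squaring gives

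$$|y-\tilde y|^2+2s\,n(y)\cdot(y-\tilde y)\ge0,$$

again with equality at $s=t$. This affine function of $s$ must vanish identically, so $\tilde y=y$. Now $x=y+\tilde f(x)\tilde n(y)=y-t\,\tilde n(y)$, and therefore $\tilde n(y)=-n(y)$.

The inner medial ball of $\mathcal O$ at $y$ and the outer medial ball of $\mathcal R$ at $y$ are thus nested. The smaller one is bounded and lies in $\mathcal O\setminus\mathcal R$, which misses $P$. This contradicts the Cutting Condition for one of the two bodies. ∎

**Proof of Theorem 3.** The function $\tau$ is continuous, since $g_y$ depends continuously on $y$ and changes sign strictly at $\tau(y)$. Let $M=\{f+\tilde f\le0\}$. For $-r_i(y)\le t\le r_e(y)$ we have $(f+\tilde f)(\Phi(y,t))=g_y(t)$. Hence

$$\mathcal O\setminus M=\{\Phi(y,t):\tau(y)<t\le0\},\qquad M\setminus\mathcal O=\{\Phi(y,t):0<t\le\tau(y)\}.$$

If $\tau(y)>0$ and $0\le t\le\tau(y)$, then at $\Phi(y,t)$ we have $f=t\ge0$ and $\tilde f=g_y(t)-t<0$. So this closed segment misses $P$. The case $\tau(y)<0$ is symmetric.

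By Lemma A, $\mathcal O$ is isotopic to $M$ rel $P$. The hypotheses and the set $M$ are symmetric in the two bodies, so $\mathcal R$ is also isotopic to $M$ rel $P$. ∎

**Corollary (Labelled point samples).** *Let every point of $\mathbb R^d$ be at distance less than $r$ from a closed set $P$. Two bodies of reach at least $r$ that induce the same labels (inside, boundary, outside) on $P$ are ambient isotopic.*

### 4.2 How to compute an admissible body?

Let $Q$ be a cube containing $\mathcal O$ in its interior. A *witness set* is a finite set $X$, disjoint from $\partial\mathcal O$, that contains the vertices of $Q$ and meets every bounded medial ball of $\mathcal O$. It then meets every medial ball, since a medial half-space contains a vertex of $Q$.

**Theorem 4 (Main Theorem, Part II).** *Under the Cutting Condition, there is a witness set consisting of the vertices of $Q$ and points of $P$. Given $Q$, any witness set $X$ with algebraic coordinates, and $X\cap\mathcal O$, a terminating algorithm computes a semialgebraic body isotopic to $\mathcal O$ rel $X$.*

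**Proof.** By Lemma 1, the sets $\{y:p\in B_i(y)\}$ and $\{y:p\in B_e(y)\}$ are open for each point $p$. The first assertion follows from the compactness of $\partial\mathcal O$.

Enumerate the polynomials $q$ with rational coefficients, and put $\mathcal R_q=Q\cap\{q\le0\}$. Stop at the first $q$ that passes these tests:

1. $q>0$ on $\partial Q$, and $\nabla q\ne0$ on $Q\cap\{q=0\}$.
2. $X\cap\mathcal R_q=X\cap\mathcal O$ and $X\cap\partial\mathcal R_q=\emptyset$.
3. Every bounded medial ball of $\mathcal R_q$ meets $X$.

Each test is a first-order sentence over the reals, hence decidable by Tarski's theorem [BPR06]. The output is correct by Theorem 3, applied with $X$ in place of $P$.

For termination, take rational polynomials $q_k$ converging in $C^2(Q)$ to a defining function of $\mathcal O$. They pass tests 1 and 2 for large $k$. Suppose that infinitely many fail test 3. Along a subsequence, the offending balls lie on the same side and are tangent at points $y_k\to y$. The medial ball of $\mathcal O$ at $y$ on that side contains a point of $X$. By Lemma 1, so do the offending balls for large $k$, a contradiction. ∎

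The witness set is explicit if one knows a number $r$ with $h=\sup_Ch_C<r\le\operatorname{reach}(\mathcal O)$. Choose finitely many nodes so that each point within $r$ of $Q$ is at distance less than $r-h$ from a node. Take a nearest point of $P$ to each node, discard the contour points, and add the vertices of $Q$. If the planes, the nodes and $Q$ are rational, so is $X$.

### 4.3 An explicit rule: the deepest ball

The *depth* of $x$ in a ball $D=B(c,\rho)$ is

$$\phi_D(x)=\frac{\rho^2-|x-c|^2}{2\rho}.$$

For an open half-space $D$, the depth is the limit of this expression, namely the signed distance to $\partial D$, positive inside.

A *test ball* for a cell $C$ is an open half-space or a ball $B(c,\rho)$ with $\rho\ge2\max(h_C,d(c,P))$. It is *inner* if it misses $P\setminus S$, and *outer* if it misses $S$. Put

$$\psi_i^C=\max\Big(-1,\sup_{D\text{ inner}}\phi_D\Big),\qquad \psi_e^C=\max\Big(-1,\sup_{D\text{ outer}}\phi_D\Big).$$

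The truncation at $-1$ only keeps these functions finite. A point of $C$ is *covered* if $\psi_i^C\ge0$ or $\psi_e^C\ge0$ there.

**Definition 3 (Deepest-ball reconstruction).** The set $\mathcal R_{\rm db}$ agrees with $S$ on $P$. A covered point $x\in\operatorname{int}C$ belongs to $\mathcal R_{\rm db}$ if and only if $\psi_i^C(x)\ge\psi_e^C(x)$. The remaining points are decided by the nearest-point rule.

**Theorem 5 (Main Theorem, Part III).** *If $h_C<\frac12\operatorname{reach}_C(\mathcal O)$ for every cell $C$, then $\mathcal R_{\rm db}$ is isotopic to $\mathcal O$ rel $P$. In particular, this holds under (C2).*

### 4.4 Proof of Theorem 5

We start with four observations.

**(a)** Every test ball meets $P$. For half-spaces this holds because all heights are finite. Hence inner test balls meet $S$. Their radii are bounded, since otherwise a limiting half-space would meet $P$ in a nonempty bounded set. So they all lie in one bounded set.

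**(b)** The inner, or the outer, test balls for $C$ that have depth at least $-1$ somewhere on a given compact set form a compact family. Indeed, their boundaries meet a fixed compact set, their curvatures lie in $[0,1/(2h_C)]$, and the defining conditions are closed. So $\psi_i^C$ and $\psi_e^C$ are locally Lipschitz. Where one of them exceeds $-1$ and is differentiable, its gradient is that of a maximizing $\phi_D$.

**(c)** The medial balls at all points of $\partial\mathcal O$ sufficiently near $\partial\mathcal O\cap C$ are test balls for $C$. Their radii exceed $2h_C$ by the hypothesis and Lemma 1. The inequality $\rho\ge2d(c,P)$ follows from the hypothesis in the cell containing $c$.

**(d)** Let $D$ be a test ball for $C$, let $x\in\overline D$, and put $u=\nabla\phi_D(x)$. Then $|u|\le1$. For $0<\lambda\le2h_C$, the balls $B(x+\lambda u,\lambda)$ increase with $\lambda$, lie in $D$, and have $x$ in their closures.

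Define $F=f$ on $P$, and $F=\psi_e^C-\psi_i^C$ at the covered points of $\operatorname{int}C$. Elsewhere put $F=-1$ on $\mathcal R_{\rm db}$ and $F=1$ off it. Then $\mathcal R_{\rm db}=\{F\le0\}$. Let $W=\{fF\le0\}$.

**Lemma 5.** *The set $W$ is compact, and $F$ is continuous at its points. Near each point of $W\cap C$, all points of $C$ are covered.*

**Proof.** We first show that

$$\min(\psi_i^C,\psi_e^C)\ge\frac{f^2}{4h_C}\qquad\text{on }W\cap\operatorname{int}C.\tag{4}$$

On $\partial\mathcal O$ this follows from (c). Suppose that $f(x)<0\le F(x)$; the case $F(x)\le0<f(x)$ is symmetric. We claim that $x$ lies in a closed ball contained in $\mathcal O\cap C$ that touches $\partial\mathcal O$. There are two cases.

* If $x$ is not covered, its nearest points in $P$ lie outside $\mathcal O$. The closure of $B(x,|f(x)|)$ is then such a ball.
* If $x$ is covered, it lies in the closure of an outer test ball. Consider the corresponding balls of (d). For small $\lambda$ they lie in $\mathcal O\cap C$. As long as they lie in $\mathcal O$ they miss $P$, so they stay in $C$ and $\lambda\le h_C$. The closure of the last one contained in $\mathcal O$ is the required ball.

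This ball has radius at most $h_C$ and touches $\partial\mathcal O$ at a point $y\in C$. Thus $-n(y)\cdot(x-y)\ge|x-y|^2/(2h_C)$. By (c),

$$\psi_i^C(x)\ge-n(y)\cdot(x-y)-\frac{|x-y|^2}{2r_i(y)}\ge\frac{|x-y|^2}{4h_C}\ge\frac{f(x)^2}{4h_C}.$$

So $x$ is in fact covered, and $F(x)\ge0$ gives (4).

By (4) and (a), $W$ is bounded. A limit $x$ of points of $W\cap\operatorname{int}C$ also satisfies the inequality (4). If $x\in\operatorname{int}C$, it is covered and belongs to $W$ by continuity. If $x\in P$, it cannot lie in both an inner and an outer test ball, so $f(x)=0$ and again $x\in W$. Since $W\cap P$ is the contour, $W$ is compact.

Points of $C$ near $x\in W\cap C$ are covered, by (4) if $f(x)\neq0$ and by (c) if $f(x)=0$. At a contour point, $\psi_i^C=\psi_e^C=0$ for every adjacent cell. The continuity of $F$ at the points of $W$ follows. ∎

For $x\in W$, let $U$ be the set of gradients $\nabla\phi_D(x)$, where $D$ is an outer test ball for a cell containing $x$ and $x\in\overline D$. Define $V$ in the same way from the inner test balls. Both are compact subsets of the closed unit ball.

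**Lemma 6 (Separation of the gradients).** *The convex hulls of $U$ and $V$ are disjoint.*

**Proof.** *Case 1: $x$ lies on a cutting plane $\Pi$.* Then $x$ is a contour point. It lies in no inner or outer test ball, so $U$ and $V$ consist of unit vectors. Let $m$ be the outer normal of the section within $\Pi$, and let $\nu$ be a unit normal of $\Pi$.

Let $u\in U$. No vector $e$ parallel to $\Pi$ satisfies $e\cdot u>0>e\cdot m$, since $x+\epsilon e$ would lie both in $S$ and in an outer test ball for small $\epsilon>0$. So the component of $u$ parallel to $\Pi$ is a nonnegative multiple of $m$. Likewise, that of each $v\in V$ is a nonpositive multiple of $m$.

The two hulls can therefore meet only if $\nu$ or $-\nu$ lies in $U\cap V$. In that case an inner and an outer test ball are nested. The smaller one misses $P$, contrary to (a).

*Case 2: $x\in\operatorname{int}C$.* Normalize so that $x=0$ and $h_C=\frac12$. By (d), $B(u,1)$ misses $S$ for $u\in U$, and $B(v,1)$ misses $P\setminus S$ for $v\in V$.

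Suppose that $w$ lies in both hulls. Either $w\notin C$ or $d(w,P)\le\frac12$. So there is a cutting plane $\Pi$ whose signed distance function $\ell$, taken positive at $0$, satisfies $\ell(w)\le\frac12$. Write $\nabla\ell=-\nu$.

We claim that, for $u\in U$ and $v\in V$,

$$\ell(u)<1\ \text{ and }\ \ell(v)<1\quad\Longrightarrow\quad u\cdot v<\ell(u)+\ell(v)-1.\tag{5}$$

Put $\alpha=\ell(u)$ and $\beta=\ell(v)$. First, $\alpha+\beta>0$. This is clear if $u+v=0$. Otherwise $B(u,1)\cap B(v,1)$ is a convex set that contains $(u+v)/2$, misses $\Pi$, and has $0$ in its closure. So $\ell$ is positive on it.

It follows that $|\alpha|,|\beta|<1$. The two balls cut $\Pi$ in disjoint disks of radii $\sqrt{1-\alpha^2}$ and $\sqrt{1-\beta^2}$. Since $(1+\alpha)(1+\beta)>(1-\alpha)(1-\beta)$, the product of these radii exceeds $(1-\alpha)(1-\beta)$. Therefore

$$2-2\,u\cdot v\ \ge\ |u-v|^2\ \ge\ (\alpha-\beta)^2+\Big(\sqrt{1-\alpha^2}+\sqrt{1-\beta^2}\Big)^2\ >\ 4-2(\alpha+\beta),$$

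which proves (5).

Write $w$ as a convex combination of points of $U$. Those with $\ell<1$ have positive total weight; call their barycenter $w+\xi$. We show that

$$\nu\cdot\xi\ge\tfrac12|\xi|^2.\tag{6}$$

If they carry all the weight, then $\xi=0$. Otherwise the remaining points have barycenter $w-t\xi$ for some $t>0$. From $\ell(w-t\xi)\ge1$ we get $t\,\nu\cdot\xi\ge\frac12$. Both barycenters lie in the closed unit ball, so

$$1\ge\frac{t|w+\xi|^2+|w-t\xi|^2}{1+t}=|w|^2+t|\xi|^2.$$

These two inequalities give (6). The same construction for $V$ gives a barycenter $w+\eta$ with $\nu\cdot\eta\ge\frac12|\eta|^2$.

The conclusion of (5) is affine in each of $u$ and $v$, so it passes to these barycenters:

$$(w+\xi)\cdot(w+\eta)<2\ell(w)-1-\nu\cdot(\xi+\eta)\le-\tfrac12\big(|\xi|^2+|\eta|^2\big).$$

This rearranges to $|w|^2+|w+\xi+\eta|^2<0$, which is absurd. ∎

To finish, fix $x\in W$. By Lemma 6 there is a vector $e$ with $e\cdot(u-v)\ge4$ for all $u\in U$ and $v\in V$.

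By (b), maximizing balls at points tending to $x$ accumulate only at maximizing balls at $x$. These have $x$ in their closures, because both depth functions are nonnegative at $x$. With Lemma 5, this gives $e\cdot\nabla F\ge1$ almost everywhere near $x$.

If $x\in\partial\mathcal O$, then $n(x)\in U$ and $-n(x)\in V$ by (c). So $e\cdot n(x)\ge2$, and $e\cdot\nabla f\ge1$ near $x$. Lemma B, with $F_0=f$ and $F_1=F$, now proves Theorem 5. ∎

## Conclusion

In every dimension, cells of height less than the reach suffice to determine the isotopy class, and no larger multiple of the reach does. Explicit rules cover this whole range for parallel planes, and half of it for arbitrary planes. In the remaining range we have only the exhaustive search of Theorem 4, for which we claim no efficiency. Finding a closed formula or a fast algorithm there remains open.

## Appendix. Isotopy Basics

Both lemmas adapt standard arguments so that a closed set $P$ stays fixed. The second follows the critical point method of [GS77].

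**Lemma A (Pushing along a collar).** *Let $\Sigma$ be a compact metric space, and let $\Phi$ map an open set $\mathcal D\subset\Sigma\times\mathbb R$ homeomorphically onto an open subset of $\mathbb R^d$. Let $\tau:\Sigma\to\mathbb R$ be continuous, and let $A_y$ be the closed segment from $(y,0)$ to $(y,\tau(y))$. Suppose that $A_y\subset\mathcal D$ for all $y$, and that $\Phi(A_y)$ misses $P$ whenever $\tau(y)\ne0$. Let $X,Y\subset\mathbb R^d$ satisfy $\Phi^{-1}(X)=\mathcal D\cap\{t\le0\}$ and*

$$X\setminus Y=\{\Phi(y,t):\tau(y)<t\le0\},\qquad Y\setminus X=\{\Phi(y,t):0<t\le\tau(y)\}.$$

*Then $X$ and $Y$ are isotopic rel $P$.*

**Proof.** Choose $\epsilon>0$ such that $\mathcal D$ contains the closed $\epsilon$-neighborhood of the compact set $\bigcup_yA_y$. When $\tau(y)\neq0$, extend $A_y$ at both ends by

$$\min\big(\epsilon,\tfrac12d(A_y,\Phi^{-1}(P))\big)>0,$$

and call the resulting segment $J_y$. It varies continuously with $y$ and misses $\Phi^{-1}(P)$.

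For $s\in[0,1]$, map each $J_y$ to itself by fixing its ends, sending $(y,0)$ to $(y,s\tau(y))$, and interpolating affinely. Fix all other points. Points over $y$ move by at most $|\tau(y)|$, so this family of bijections is continuous even where $\tau=0$. It has compact support in $\mathcal D$. Transported by $\Phi$ and extended by the identity, it is the required isotopy. ∎

**Lemma B (Pushing along a flow).** *Let $F_0,F_1:\mathbb R^d\to\mathbb R$ have the same sign at each point of $P$. Suppose that $F_0$ is locally Lipschitz, that $W=\{F_0F_1\le0\}$ is compact, and that $F_1$ is continuous at each point of $W$. Suppose also that each point of $W$ has an open neighborhood $N$ and a vector $e$ such that:*

1. *$F_1$ is locally Lipschitz on $N\setminus P$, with $e\cdot\nabla F_1\ge1$ almost everywhere there;*
2. *either $F_0$ has no zero in $N$, or $e\cdot\nabla F_0\ge1$ almost everywhere in $N$.*

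*Then $\{F_0\le0\}$ and $\{F_1\le0\}$ are isotopic rel $P$.*

**Proof.** Combine the vectors $e$ by a partition of unity into a smooth, compactly supported vector field, with flow $\Phi$. Along its orbits, $F_0$ increases at rate at least $1$ near $\Sigma=\{F_0=0\}$. So does $F_1$ near $W$, off $P$. The almost-everywhere bounds extend to every orbit by Fubini's theorem and continuity.

An orbit can cross $\Sigma$ only from $F_0<0$ to $F_0>0$, so it meets $\Sigma$ at most once. Every point near $y\in\Sigma$ reaches $\Sigma$ near $y$ in a short positive or negative time. Thus $\Phi$ embeds $\Sigma\times\mathbb R$ as an open set, and $F_0(\Phi(y,t))$ has the sign of $t$.

Let $\Gamma=\{F_0=F_1=0\}$, which contains $W\cap P$. Take $x\notin\Gamma$ with $F_0(x)\le0\le F_1(x)$.

Going forward from $x$, the function $F_1$ increases, so the orbit stays in $W\setminus\Gamma$ until it reaches a point $y\in\Sigma$ with $F_1(y)>0$. This takes finite time, because $F_1$ is bounded on $W$. Going backward from any $y\in\Sigma$ with $F_1(y)>0$, the function $F_0$ is negative. So the orbit stays in $W\setminus\Gamma$ until $F_1$ vanishes, at a time $\tau(y)\in[-F_1(y),0)$.

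Hence $\{F_0\le0\le F_1\}\setminus\Gamma$ is the union of the arcs $\Phi(y,[\tau(y),0])$. On each arc, $F_1$ vanishes only at the initial point. Symmetrically, $\{F_1\le0\le F_0\}\setminus\Gamma$ is the union of arcs $\Phi(y,[0,\tau(y)])$ over the points $y\in\Sigma$ with $F_1(y)<0$. All these arcs miss $P$.

Set $\tau=0$ on $\Gamma$. Then $\tau$ is continuous at the points of $\Gamma$, because $|\tau|\le|F_1|$. It is continuous elsewhere, because near each arc $F_1$ is continuous and strictly increasing along orbits. Lemma A applies. ∎
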